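# Existence and absence of interlayer phase separation in coupled $t$-$J$ chains and planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagonalization of small clusters suggests that two coupled $t$-$J$ layers can spontaneously acquire different densities. We determine rigorously when this happens in large systems at large $J/t$. For two chains at or below quarter filling, with rung exchange $J_\perp\le t_\perp^2/J$, the electrons collect on one chain at every length. At quarter filling the pairing correlations of this phase decay faster than any power. For both chains and planes, a rung exchange above a constant times $t_\perp^2/J$ removes the imbalance. In particular, for the usual choice $J_\perp=Jt_\perp^2/t^2$ interlayer phase separation is a finite-size effect, and in chains it disappears at a length of order $(t/t_\perp)^2$. The proof of order locates a domain wall at an energy cost independent of the length, and needs no spin gap.

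---

Several cuprate superconductors are built from pairs of closely spaced planes, and ladder compounds from pairs of chains. The simplest description of such a pair consists of two $t$-$J$ layers joined by a hopping $t_\perp$ and an exchange $J_\perp$. We use the word layer for both chains and planes.

At large $J/t$ a $t$-$J$ layer is expected to separate into an antiferromagnet and empty space,$^{1}$ and pairing is strong close to this instability.$^{2}$ For ladders, the boundary of this ordinary phase separation (PS) has been located by exact diagonalization$^{3}$ and by the density-matrix renormalization group.$^{4}$

Riera$^{5}$ observed that two layers can separate in another way: one layer takes the electrons and the other takes the holes. On 16-site clusters he found this interlayer PS at large $J/t$, with the strongest pairing just before it becomes complete. In coupled chains the effect faded as $t_\perp$ grew when $J_\perp=Jt_\perp^2/t^2$, but not when $J_\perp=0$. We know of no later work deciding whether it is a thermodynamic phase of this model.

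The purpose of this work is to answer that question at large $J/t$. For chains the phase exists, but only when $J_\perp$ is at most of order $t_\perp^2/J$. For chains and planes alike, it is absent at the couplings used in most of Ref. 5.

The existence proof has to deal with two obstacles. The occupied layer is a gapless quantum antiferromagnet, so the quantum Pirogov–Sinai theory$^{6}$ does not apply. The recent theorem of Yin and Lucas$^{7}$ allows gapless systems, but it starts from classical models that order at positive temperature, which short-range chains do not. We use instead a variational argument based on a sequence of weak measurements.

The Hamiltonian is

$$
\begin{aligned}
H={}&\sum_{\alpha,\langle xy\rangle}\Big[-t\sum_s(\tilde c^\dagger_{\alpha xs}\tilde c_{\alpha ys}+{\rm h.c.})+J\big(\mathbf S_{\alpha x}\!\cdot\!\mathbf S_{\alpha y}-\tfrac14n_{\alpha x}n_{\alpha y}\big)\Big]\\
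&+\sum_x\Big[-t_\perp\sum_s(\tilde c^\dagger_{1xs}\tilde c_{2xs}+{\rm h.c.})+J_\perp\big(\mathbf S_{1x}\!\cdot\!\mathbf S_{2x}-\tfrac14n_{1x}n_{2x}\big)\Big].
\end{aligned}\tag{1}
$$

Here $\alpha=1,2$ labels the layers and $x$ labels the $L^d$ rungs of a periodic lattice, with $d=1$ or $2$. No site may hold two electrons. We take $t,J>0$ and $J_\perp\ge0$, and write $\tau=\max(t,|t_\perp|)$. The number of electrons is $N$, and $E$ is the ground-state energy at that $N$. Quarter filling means $N=L^d$. Most of Ref. 5 concerns the line

$$J_\perp=J\,t_\perp^2/t^2 .\tag{2}$$

The uncoupled limit suggests what to expect. There, placing all electrons in one layer costs the same bulk energy as stacking them on doubly occupied rungs. The first arrangement wins only because it has less surface. Interlayer couplings add bulk terms. An electron facing an empty site gains an energy of order $t_\perp^2/J$ by virtual hopping, while a stacked electron gains an energy of order $J_\perp$. The theorems below make this comparison rigorous.

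We measure interlayer PS by

$$f=\tfrac14\big\langle (N_1-N_2)^2\big\rangle=\tfrac14N^2-\langle N_1N_2\rangle ,$$

where $N_\alpha$ counts the electrons in layer $\alpha$. In a state symmetric under exchange of the layers this is the order parameter of Ref. 5. The intralayer pairing correlations are

$$C(j)=L^{-d}\sum_x\langle\Delta^\dagger_{x+j}\Delta_x\rangle,\qquad \Delta_x=\sum_e g_e\,\tilde c_{1,x+e,\downarrow}\tilde c_{1,x,\uparrow},$$

where $e$ runs over the $2d$ neighbors and $|g_e|\le1$.

We begin with coupled chains.

**Theorem 1.** *There is an absolute constant $K_0$ with the following property. Let $d=1$, $L\ge3$, $1\le N\le L$, and*

$$J_\perp\le \frac{t_\perp^2}{J}+\frac{J}{4L}.\tag{3}$$

*Then for all rungs $x,y$, as operators on the $N$-electron space,*

$$n_{1x}n_{2y}\le \frac{K_0}{J}\,(\tau+H-E).\tag{4}$$

*Hence every ground state has*

$$f\ge \frac{N^2}{4}-\frac{K_0\tau}{J}L^2 .\tag{5}$$

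*If $N=L$ and $J\ge20K_0\tau$, every ground state also satisfies*

$$|C(j)|\le 8\,e^{-\sqrt{j-2}/4},\qquad 3\le j\le L/2 .\tag{6}$$

Thus for $J_\perp\le t_\perp^2/J$ and large $J/\tau$, the layer polarization has long-range order close to its maximum, uniformly in $L$.

In the proof $K$ denotes absolute constants that may change from line to line. We may assume that $\tau/J$ is smaller than any given absolute constant, since otherwise (4) is trivial for large $K_0$.

A *configuration* $c$ is a list of all the occupation numbers, and $\psi_c$ is the corresponding component of a state $\psi$. The exchange terms preserve $c$. If $c$ and $c'$ differ by one hop, written $c\sim c'$, the block $H_{cc'}$ has norm $t_{cc'}\le\tau$. A property is *certain* if it holds for every $c$ with $\psi_c\ne0$. If a site is certainly empty, all terms of $H$ touching it have zero expectation.

A *measurement* is a family of functions $M_\gamma(c)\ge0$ with $\sum_\gamma M_\gamma(c)^2=1$. The outcome $\gamma$ has probability $\|M_\gamma\psi\|^2$ and leaves the normalized state $M_\gamma\psi$. The *cost* is the mean increase of the energy. The outcomes are distributed as in a classical experiment on a configuration drawn with probability $\|\psi_c\|^2$, and whatever was certain remains so. Measurements serve here only to construct trial states. Their cost is controlled by the standard localization formula.$^{8}$

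**Lemma 1.** *On states supported in a set $\mathcal C$ of configurations, the cost is at most*

$$\tau\max_{c\in\mathcal C}\ \sum_{c'\in\mathcal C,\ c'\sim c}D_{cc'},\qquad D_{cc'}=\tfrac12\sum_\gamma\big(M_\gamma(c)-M_\gamma(c')\big)^2 .$$

*Proof.* The blocks of $\sum_\gamma M_\gamma HM_\gamma-H$ are $-D_{cc'}H_{cc'}$. Now use $|\langle\psi_c,H_{cc'}\psi_{c'}\rangle|\le\frac\tau2(\|\psi_c\|^2+\|\psi_{c'}\|^2)$. ∎

In particular, measuring a function of $c$ exactly costs at most $\tau$ times the largest number of hops that can change it. Each of the following can therefore be measured at cost $K\tau$:

- the two occupation numbers of a given rung;
- the number of electrons in a given interval of rungs;
- the first or last occupied rung of an infinite ladder;
- the ends of the maximal run of doubly occupied rungs through a certainly doubly occupied rung, since no hop is possible inside the run.

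Measuring a long interval site by site could cost an energy proportional to its length. The next lemma avoids this. Its proof combines sampling with exponential weights, known from differential privacy and its relation to gentle measurement,$^{9}$ with a penalized minimization like Ekeland's.$^{10}$

**Lemma 2.** *Let $\sigma_a,\dots,\sigma_b$ be functions from $\mathcal C$ to $\{0,1\}$, with $\sigma_a=0$ and $\sigma_b=1$. Suppose that each hop within $\mathcal C$ changes at most two of them, and that from any configuration at most three such hops change a given $\sigma_i$. Then there is a sequence of measurements that, on any state supported in $\mathcal C$, has total cost at most $K\tau$ and succeeds with probability at least $1/2$. On success it returns an index $i$ for which $\sigma_i=0$ and $\sigma_{i+1}=1$ are certain. The constant does not depend on $b-a$.*

*Proof.* Put $\sigma_i=0$ for $i<a$ and $\sigma_i=1$ for $i>b$. Define $S$ on the integers by $S(a)=0$ and $S(z)-S(z-1)=\sigma_z-\frac12$. Call $y$ *$(\beta,\ell)$-good* if

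$$\Phi(z)=S(z)+\beta|z-y|$$

has a global minimizer within distance $\ell$ of $y$. For $0\le\beta<1/2$, any minimizer $z$ has $\sigma_z=0$ and $\sigma_{z+1}=1$, because the increments of $S$ are $\pm\frac12$.

Fix an absolute integer $k_0\ge0$ such that

$$\sum_{k>k_0}2^{-k/6}\le\frac14,\qquad \sum_{k>k_0}(2^{k+1}+1)\,e^{-2^{k/6}/2}\le\frac12 .$$

Choose $k_1\ge k_0$ with $2^{k_1}\ge b-a$, and start from $y=a$ and $\beta=0$. This point is $(0,2^{k_1})$-good.

For $k=k_1,\dots,k_0+1$ in turn, set $\ell=2^k$, $\lambda=\ell^{-2/3}$ and $\eta=\ell^{-1/6}$. Perform the measurement

$$M_z^2=\frac{e^{-\lambda\Phi(z)}}{\sum_{|z'-y|\le\ell}e^{-\lambda\Phi(z')}},\qquad |z-y|\le\ell .$$

Then replace $y$ by the outcome $y'$, and $\beta$ by $\beta+\eta$.

Suppose $y$ was $(\beta,\ell)$-good, and let $R=\Phi(y')-\min\Phi$. The probability that $R>\eta\ell/2$ is at most $(2\ell+1)e^{-\ell^{1/6}/2}$. By the triangle inequality, for every $z$,

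$$S(z)+(\beta+\eta)|z-y'|\ \ge\ S(y')-R+\eta|z-y'| .$$

So $y'$ is $(\beta+\eta,\ell/2)$-good whenever $R\le\eta\ell/2$.

It follows that, with probability at least $1/2$, the final $y$ is $(\beta,2^{k_0})$-good with $\beta\le1/4$. We finish by measuring exactly all $\sigma_i$ with $|i-y|\le2^{k_0}+1$. This costs at most $K\tau$, and reveals the required index if $y$ is good.

It remains to bound the cost of the step at scale $\ell$. The functions $M_z$ depend on only $2\ell$ of the $\sigma_i$, so at most $6\ell$ hops from a given $c$ affect them. Such a hop changes each difference $\Phi(z)-\Phi(z')$ by at most 2. It therefore changes each $M_z$ by a factor between $e^{-\lambda}$ and $e^{\lambda}$, and $D_{cc'}\le\frac12(e^\lambda-1)^2\le2\lambda^2$. By Lemma 1 the step costs at most $12\tau\ell^{-1/3}$. The sum over $\ell=2^k$ is bounded independently of $k_1$. ∎

We call this procedure a *search*. As a first application, suppose that the rungs $a+1,\dots,b$ certainly hold a given number of electrons, smaller than $b-a$. Let $\sigma_y=1$ when $\sum_{i=a+1}^y(1-n_{1i}-n_{2i})\ge1$, and $\sigma_y=0$ otherwise. Hops across the ends of the interval leave $\mathcal C$, and a hop between rungs $y$ and $y+1$ can change only $\sigma_y$. A successful search then finds a certainly empty rung in the interval. In the same way, an interval with more electrons than rungs can be searched for a doubly occupied rung.

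We next compare the ring with the infinite ladder. Let $\mathcal E(N)$ be the infimum of the energy of $N$ electrons on the infinite ladder, with $\mathcal E(0)=0$. For a set $A$ of sites of an open ladder, let $H_A$ be the sum of the terms inside $A$, and $N_A$ the number of electrons in $A$. A state on $A$ is also a state of the infinite ladder with all other sites empty, so $H_A\ge\mathcal E(N_A)$.

**Lemma 3.**

*(a) For $N',N''\ge1$,*

$$\mathcal E(N')+\mathcal E(N'')\ge\mathcal E(N'+N'')+J/4-K\tau .$$

*(b) Suppose that in an $N$-electron state of the infinite ladder, $n$ given consecutive rungs are certainly singly occupied, all in the same given layer. Then its energy is at least $\mathcal E(N)+(n-1)t_\perp^2/(2J)$.*

*(c) On a ring with $L\ge N$, we have $E\le\mathcal E(N)+K\tau$.*

*Proof.* (a) Take finitely supported states within $\tau$ of the two infima. In the first, measure the last occupied rung and its occupation numbers. In the second, do the same for the first occupied rung. For some outcomes the energies have risen by at most $K\tau$.

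Translate the two states so that these rungs are adjacent. If necessary, exchange the layers of the second state so that two electrons face each other. In the product state, hopping across the junction has zero expectation. After averaging over spin rotations of the second state, the exchange across the junction is at most $-J/4$.

(b) On each of the $n$ rungs, rotate the electron from its layer into the other with amplitudes $\cos\theta$ and $\sin\theta$. Choose $|\theta|\le\pi/4$ with $\sin2\theta=t_\perp/J$. Each rung then gains the hopping energy $t_\perp^2/J$. Intralayer hopping that touches these rungs has zero expectation before and after, since it changes their electron numbers.

The exchange energy between two rotated rungs lies in $[-J,0]$ and is multiplied by $\cos^4\theta+\sin^4\theta=1-\frac12\sin^22\theta$. At each end of the run, the exchange energy rises by at most $J\sin^2\theta\le\frac J2\sin^22\theta$. The total change is therefore at most

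$$-n\frac{t_\perp^2}{J}+(n+1)\frac{t_\perp^2}{2J}=-(n-1)\frac{t_\perp^2}{2J}.$$

The rotated state still has energy at least $\mathcal E(N)$.

(c) Take a finitely supported state within $\tau$ of $\mathcal E(N)$. Measure the first and last occupied rungs, $a$ and $b$, and their occupation numbers. Let $q$ be the probability that $b-a+1>N$. In that event the rungs strictly between $a$ and $b$ outnumber their electrons, and we search them for an empty rung.

On success there are electrons on both sides of a certainly empty rung. By (a), the energy is then at least $\mathcal E(N)+J/4-K\tau$. Every outcome has energy at least $\mathcal E(N)$, so $\frac q2(J/4-K\tau)\le K\tau$. Hence $q\le1/2$ for small $\tau/J$.

Consequently some outcome of the initial measurements has $b-a+1\le N$ and energy at most $\mathcal E(N)+K\tau$. Place this state on the ring. The two closing bonds add at most $2t$. ∎

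The competition between $J_\perp$ and $t_\perp^2/J$ enters only through the next lemma.

**Lemma 4.** *Assume (3) and $N\le L$. If a state of the ring has one certainly empty rung and one certainly doubly occupied rung, its energy is at least $\mathcal E(N)+J/8-K\tau$.*

*Proof.* Remove the empty rung and label the others $1,\dots,L-1$. Rungs $0$ and $L$ both denote the removed one. Measure the maximal run $u,\dots,v$ of doubly occupied rungs through the given one, and the occupation numbers of rungs $u-1$ and $v+1$. This costs at most $K\tau$, so it suffices to bound the energy of each outcome. The run has $n=v-u+1\le L/2$ rungs. By symmetry between the layers, assume that site $(2,u-1)$ is empty.

We divide the sites into two sets $A$ and $B$.

- If $(1,v+1)$ is empty, let $B$ consist of the layer-2 sites of the run and all rungs $v+1,\dots,L-1$.
- If $(1,v+1)$ is occupied, then $(2,v+1)$ is empty. Let $B$ consist of the layer-2 sites of the run alone.

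In both cases $A$ is the complement of $B$. Every intralayer bond between $A$ and $B$ has a certainly empty end. The only other bonds between them are the $n$ rungs of the run, where hopping vanishes and the exchange is at least $-J_\perp$. Thus

$$\langle H\rangle\ge\langle H_A\rangle+\langle H_B\rangle-nJ_\perp .$$

Regard the reduced states on $A$ and on $B$ as states of two separate infinite ladders. Each has $n$ consecutive singly occupied rungs in one layer. Lemma 3(b) in each sector of $N_A$ and $N_B$, followed by Lemma 3(a), gives

$$\langle H\rangle\ge\mathcal E(N)+\frac J4-K\tau+(n-1)\frac{t_\perp^2}{J}-nJ_\perp .$$

By (3), $n(J_\perp-t_\perp^2/J)\le J/8$. Also $t_\perp^2/J\le\tau$. ∎

*Proof of Theorem 1.* Take any state, with energy $E+\delta$, and put $p=\langle n_{1x}n_{2y}\rangle$. Measure the occupation numbers of rungs $x$ and $y$. Continue only if $n_{1x}=n_{2y}=1$.

Suppose first that neither rung is doubly occupied. Search the arc from $x$ to $y$ with $\sigma_i=1-n_{1i}$. On success we have a rung $i$ with $n_{1i}=1$ and $n_{1,i+1}=0$. Search the other arc, from $y$ to $x$, with $\sigma_i=1-n_{2i}$. On success we have a rung $i'$ with $n_{2i'}=1$ and $n_{2,i'+1}=0$. Measure the occupation numbers of $i$ and $i'$.

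If neither of these is doubly occupied, all four bonds joining $i$ to $i+1$ and $i'$ to $i'+1$ have a certainly empty end. Deleting them leaves two open ladders, one containing $x$ and the other $y$. By Lemma 3(a), the energy is at least $\mathcal E(N)+J/4-K\tau$.

In all remaining cases one of $x,y,i,i'$ is certainly doubly occupied. The other $L-1$ rungs then hold $N-2<L-1$ electrons. We search them for an empty rung, and on success Lemma 4 applies.

The procedure uses at most three searches and costs at most $K\tau$. With probability at least $p/8$, it ends in a state with energy at least $\mathcal E(N)+J/8-K\tau$. By Lemma 3(c), this is at least $E+J/16$ for small $\tau/J$. All other outcomes have energy at least $E$. Therefore

$$\frac p8\cdot\frac J{16}\le\delta+K\tau .$$

This proves (4). Summing over $x$ and $y$ gives (5).

For the pairing correlations, let $N=L$. For a proper interval $I$ of rungs, let $\Pi_I$ project onto configurations in which the number of electrons in $I$ differs from $|I|$. Measure that number. If it differs from $|I|$, then one of $I$ and its complement has an excess of electrons and the other has a deficit. Two searches yield a doubly occupied rung and an empty rung with probability at least $1/4$. Lemma 4 and the same accounting give, with $K_0$ large enough,

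$$\Pi_I\le\frac{K_0}{J}(\tau+H-E).\tag{7}$$

We turn this into a tail bound by an exponential tilt, as in Agmon's method.$^{11}$ Tilted measurement statistics also play a central part in a recent proof of Néel order in the Hubbard model.$^{12}$ Let $\psi$ be a ground state and $F$ a real function of $c$. Write $\langle\cdot\rangle_\lambda$ for the expectation in the normalized state $e^{\lambda F}\psi$. The eigenvalue equation gives

$$\langle e^{\lambda F}\psi,(H-E)e^{\lambda F}\psi\rangle=-\tfrac12\sum_{c,c'}\big(e^{\lambda F(c)}-e^{\lambda F(c')}\big)^2\langle\psi_c,H_{cc'}\psi_{c'}\rangle .$$

Estimating as in Lemma 1, we obtain

$$\langle H-E\rangle_\lambda\le\Big\langle\sum_{c'\sim c}t_{cc'}\big[\cosh\lambda(F(c)-F(c'))-1\big]\Big\rangle_\lambda .\tag{8}$$

We also have $\frac{d}{d\lambda}\ln\langle e^{2\lambda F}\rangle=2\langle F\rangle_\lambda$.

Now put $O=\Delta^\dagger_{x+j}\Delta_x$ and $r=j-2$. On each of the two arcs separating the supports of the pair operators, choose $r$ cuts between adjacent rungs. A cut from each arc determines an interval $I$. Let $F$ be the average of $\Pi_I$ over these $r^2$ intervals.

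At most $4r$ hops change $F$, each by at most $1/r$. For $0\le\lambda\le\sqrt r$, the right side of (8) is therefore at most $4\tau$. Then (7) gives $\langle F\rangle_\lambda\le5K_0\tau/J\le1/4$. Integrating in $\lambda$ yields $\langle e^{2\sqrt rF}\rangle\le e^{\sqrt r/2}$, so the event $F\ge1/2$ has probability at most $e^{-\sqrt r/2}$.

The operator $O$ changes the number of electrons in every one of these intervals by two. Hence it connects $c$ to $c'$ only if $F(c)+F(c')\ge1$, and one of the two configurations has $F\ge1/2$. It follows that $|\langle O\rangle|\le2\|O\|e^{-\sqrt r/4}$. Since $\|O\|\le4$, this is (6). ∎

We turn now to larger rung exchange, where planes can be treated together with chains. Let $X$ be the number of singly occupied rungs. Since $|N_1-N_2|\le X$, we have $4f\le\langle X^2\rangle$.

**Theorem 2.** *Let $d=1$ or $2$, let $L\ge4$ and $N$ be even, and suppose that*

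$$J>8t,\qquad d\,J_\perp(J-8t)>32\,t_\perp^2 .\tag{9}$$

*Then every ground state has $\langle X^2\rangle^{1/2}=O(L^{d-1})$, with a constant depending only on the couplings. Consequently $f/L^{2d}=O(L^{-2})$, and $C(j)=O(L^{-1/2})$ for $|j|\ge3$.*

*On the line (2), with any $t_\perp\ne0$, condition (9) holds for $J\ge11t$. For $J\ge16t$ on that line,*

$$2\sqrt f\le64\,(t/t_\perp)^2L^{d-1}+2 .\tag{10}$$

*Proof.* Let $W$ be the number of intralayer bonds with exactly one occupied end. There are $dN-W/2$ fully occupied intralayer bonds and $(N-X)/2$ doubly occupied rungs. The density terms of (1) therefore equal

$$-\Big(\frac{dJ}{4}+\frac{J_\perp}{8}\Big)N+\frac J8W+\frac{J_\perp}{8}X .\tag{11}$$

For the spin terms we use a chessboard estimate.$^{13}$ Fix $c$ and put an uncoupled dummy spin on each empty site. Let $U(c)$ be the lowest eigenvalue of the sum of the $\mathbf S\cdot\mathbf S$ terms. Cut the torus into two mirror halves by planes lying between rungs, and rotate all spins in one half by $\pi$ about the $y$ axis. Each coupling across the cut becomes

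$$-J\,nn'\,\big[S^xS'^x+S^zS'^z+(iS^y)(iS'^y)\big].$$

All matrices that appear are real. For real matrices $A,B,G_i,G_i'$, the Trotter formula and the Cauchy–Schwarz inequality give$^{14}$

$$\big({\rm Tr}\,e^{A\otimes1+1\otimes B+\sum G_i\otimes G'_i}\big)^2\le{\rm Tr}\,e^{A\otimes1+1\otimes A+\sum G_i\otimes G_i}\ {\rm Tr}\,e^{B\otimes1+1\otimes B+\sum G'_i\otimes G'_i}.$$

At zero temperature this says $2U(c)\ge U(c^+)+U(c^-)$, where $c^\pm$ are the configurations obtained by reflecting either half onto the other.

Let $u_0=0$, $u_1$ and $u_2$ be the values of $U/L^d$ for the constant configurations with zero, one and two electrons per rung. The function $V(c)=U(c)-\sum_xu_{n_{1x}+n_{2x}}$ obeys the same reflection inequality and vanishes on constant configurations.

Among the minimizers of $V$, choose one with the fewest pairs of unequal neighboring rungs. If it had such a pair, we could cut between them. Both $c^+$ and $c^-$ would be minimizers, and one of them would have fewer unequal pairs. So the chosen minimizer is constant, and $V\ge0$.

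A product of two single-layer ground states, averaged over relative spin rotations, shows that $u_2\le2u_1$. Hence $U(c)\ge Nu_2/2$.

Intralayer hopping is bounded below by $-tW$. For the rung hopping, let $w_x$ count the bonds contributing to $W$ that touch rung $x$, so that $\sum_xw_x=2W$. If $x$ is singly occupied, the values of $w_x$ for the two positions of its electron add up to $4d$. For any $\kappa>0$, the hopping on that rung plus $\kappa w_x$ thus consists of $2\times2$ blocks. Their lowest eigenvalue is at least

$$2d\kappa-\sqrt{4d^2\kappa^2+t_\perp^2}\ \ge\ -\frac{t_\perp^2}{4d\kappa}.$$

Combining these bounds with (11), and setting $\mu=u_2/2-dJ/4-J_\perp/8$, we obtain

$$H-\mu N\ge aW+bX,\qquad a=\frac J8-t-2\kappa,\qquad b=\frac{J_\perp}{8}-\frac{t_\perp^2}{4d\kappa}.\tag{12}$$

Condition (9) allows us to choose $\kappa$ with $a,b>0$.

For an upper bound on $E$, take a translation-invariant mixed ground state of the fully occupied system. Its energy is $2\mu$ per rung. Restrict it to the first $N/2$ rungs in row order and leave the rest empty. At most $4L^{d-1}$ bonds lead from these rungs to the rest in a positive lattice direction, and each had energy at least $-J$. Therefore $E\le\mu N+4JL^{d-1}$.

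Apply (8) with $F=X$. Only intralayer hops change $X$. There are $W$ of them, and each changes $X$ by at most 2. With (12) this gives

$$a\langle W\rangle_\lambda+b\langle X\rangle_\lambda-4JL^{d-1}\le t(\cosh2\lambda-1)\langle W\rangle_\lambda .$$

Define $\lambda_0>0$ by $t(\cosh2\lambda_0-1)=a$, and put $X_0=4JL^{d-1}/b$. Then $\langle X\rangle_\lambda\le X_0$ for $0\le\lambda\le\lambda_0$. So the event $X\ge X_0+s$ has probability at most $e^{-2\lambda_0s}$, and

$$\langle X^2\rangle^{1/2}\le X_0+\frac1{\sqrt2\,\lambda_0}.$$

For $|j|\ge3$, the operator $\Delta^\dagger_{x+j}\Delta_x$ changes the number of electrons on rung $x$ by one. That rung is therefore singly occupied in one of any two configurations it connects. As in the proof of (6), followed by the Cauchy–Schwarz inequality in $x$, we get $|C(j)|\le8d^2(\langle X\rangle/L^d)^{1/2}$.

On the line (2), the second condition in (9) reads $dJ(J-8t)>32t^2$, which holds for $J\ge11t$. For $J\ge16t$, take $\kappa=J/64$. Then $a\ge t/2$, $b\ge J_\perp/16$ and $\lambda_0>0.48$, which gives (10). ∎

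The scale $t_\perp^2/J$ in (9) is also the correct one for planes. Take $N=L^d$, $J\ge16\tau$, $t_\perp\neq0$ and $J_\perp\le t_\perp^2/(2dJ)$. Start from the ground state of one full layer, and rotate every rung as in Lemma 3(b) with $\sin2\theta=t_\perp/(dJ)$. This lowers the energy by at least $t_\perp^2/(2dJ)$ per rung. Since $u_2\ge2u_1-3J_\perp/4$, it follows that $E\le\mu N-Nt_\perp^2/(4dJ)$. Then (12) with $\kappa=J/64$ yields

$$\langle X\rangle\ge \frac N{64},\qquad \langle W\rangle\le\frac{512\,t_\perp^2}{dJ^2}\,N .$$

So a finite fraction of the rungs is singly occupied, with few domain walls when $t_\perp\ll J$. This does not prove long-range order in planes.

In summary, interlayer PS is a true ground-state phase of coupled $t$-$J$ chains. At large $J/\tau$ it is present for $J_\perp\le t_\perp^2/J$ and absent for $J_\perp>32t_\perp^2/(J-8t)$. At quarter filling it is not superconducting. On the line (2), it is absent in the thermodynamic limit of both chains and planes for every $t_\perp\ne0$ and $J\ge11t$.

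The two theorems also give the size at which it disappears. Consider quarter-filled chains on the line (2), with $0<|t_\perp|\le t$ and large $J/t$. Theorem 1 gives $f\ge L^2/5$ for $L\le(t/2t_\perp)^2$, while (10) gives $f\ll L^2$ for $L\gg(t/t_\perp)^2$. This crossover agrees qualitatively with the fading of the effect on eight rungs as $t_\perp$ increases.$^{5}$

Three questions remain open. We have not located the transition between the two bounds on $J_\perp$. We have not proved long-range interlayer order for planes. Finally, $K_0$ is very large and has not been optimized, and neither theorem reaches the intermediate values of $J/t$ at which Ref. 5 found the peak in pairing.
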